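# A short proof of the classification of Darboux integrable surface metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clelland, Ivey, Tehseen and Vassiliou classified the surface metrics whose isometric embedding system into Euclidean or Minkowski 3-space is Darboux integrable. We give a short proof that covers all signatures and both signs of the curvature at once. Each characteristic distribution is a connection with values in the Lie algebra of rigid motions. Its curvature is a screw motion, and the integrability condition says that the rotation part of this screw, suitably normalised, is parallel.

## 1. Introduction

Let $(M,g)$ be a smooth connected Riemannian or Lorentzian surface. Let $\mathbb V$ be a Euclidean or Minkowski 3-space that contains a plane with the signature of $g$, and let $\mathcal I$ be the exterior differential system for isometric immersions $M\to\mathbb V$. The system $\mathcal I$, its singular systems $V_\pm$, and Darboux integrability are recalled in §2. As in [4], the Gauss curvature $K$ is assumed nowhere zero. (Where $K=0$ the system is parabolic and Darboux integrability is not defined.) Put
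$$q=|K|^{-3/4}.$$

**Theorem 1.** *The following are equivalent.*

* (a) *$\mathcal I$ is Darboux integrable.*
* (b) *Locally, at least one of $V_\pm$ contains a Frobenius subsystem of rank two.*
* (c) $\operatorname{Hess}q=3Kq\,g$.

**Theorem 2.** *Condition (c) holds if and only if, near each point of a dense open subset of $M$, there are coordinates in which $g$ is a nonzero constant $\lambda$ times one of the following metrics. Here $\delta=1$ in the Riemannian case and $\delta=-1$ in the Lorentzian case.*

| metric | range | curvature |
|---|---|---|
| $\cosh^4u\,du^2+\delta\sinh^2u\,dv^2$ | $u>0$ | $\cosh^{-4}u$ |
| $\sinh^4u\,du^2+\delta\cosh^2u\,dv^2$ | $u>0$ | $\sinh^{-4}u$ |
| $u^2(du^2+\delta\,dv^2)$ | $u>0$ | $u^{-4}$ |
| $\cos^4u\,du^2+\delta\sin^2u\,dv^2$ | $0<u<\pi/2$ | $-\cos^{-4}u$ |

Normalising $\lambda=\pm1$ gives the four Riemannian and eight Lorentzian metrics of [4]. The restriction to a dense open set is needed. The first Riemannian metric is that of a paraboloid of revolution, and no such coordinates exist at the vertex, where $dK=0$.

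### Previous work

The equivalence (a)⇔(c) and the normal forms are the main result of Clelland, Ivey, Tehseen and Vassiliou [4]. The example of the paraboloid goes back to Weingarten and Darboux [5]. Gosse [6] studied the related classical question of when the Monge–Ampère equation for isometric immersions is explicitly solvable. Ivey [7] extended the classification to the Gauss–Codazzi system and to that equation, using the theorem of [4] as input.

The only proof of the classification that I know is the one in [4]. It computes three steps of the derived flags of $V_\pm$ in components. A rank condition then gives two alternative overdetermined systems for $K$. One is excluded by two further rounds of differentiation, and the Frobenius condition is checked for the other. The outcomes of these computations are reported for Riemannian metrics with $K<0$. The case $K>0$ is sketched, and the Minkowski cases are stated as analogues.

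### What is new

The contribution of this paper is the proof.

* The equation (c) comes from differentiating one vector field once; see (7) below.
* Necessity follows from an elementary lemma on subalgebras of the Lie algebra of rigid motions. No second system appears, and no compatibility conditions are computed.
* Sufficiency follows from an explicit vector-valued first integral, given by the same formula for every metric in the list.
* One argument covers the elliptic and hyperbolic cases in all signatures, including spacelike surfaces in Minkowski space.

No result of [4] is used. The worked example and the Cauchy problem in [4, §5] are applications of the classification and are not reproved here.

Several ingredients are classical. Viewing rolling as a connection whose holonomy controls first integrals goes back to Cartan; see [3]. The extra term in our connection expresses the Beltrami–Enneper theorem that asymptotic curves have torsion $\pm\sqrt{-K}$. The pairing $\langle w,t\rangle$ in §4 is the Klein form of screw theory. The integration in §6 is the standard one for a Hessian proportional to the metric, due to Brinkmann [2].

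## 2. The embedding system

Everything is local. Give $E=TM\oplus\mathbb R$ the metric $g\oplus(\pm1)$ that makes its fibres isometric to $\mathbb V$. Let $\nabla$ be the sum of the Levi-Civita connection and the trivial connection. The system $\mathcal I$ lives on the 8-manifold
$$N=\{(p,A,x):\ p\in M,\ \ A:E_p\to\mathbb V\text{ a linear isometry},\ \ x\in\mathbb V\}.$$
A frame field on $M$ identifies $N$ with the product of $M$ and the frame bundle of $\mathbb V$. The 9-dimensional product of frame bundles also used in [4] only adds a Cauchy characteristic.

To treat all cases together, we complexify all bundles and extend inner products bilinearly. We can then choose a frame $e_1,e_2$ of $TM$ and a constant section $e_3=n$ of the second summand with $\langle e_i,e_j\rangle=\delta_{ij}$. This frame defines a cross product on $E$ by the usual formulas. For tangent vectors $X,Y$ put $JX=n\times X$. Then
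$$J^2X=-X,\qquad X\times JY=\langle X,Y\rangle n .$$
The curvature of $\nabla$ on $E$ is $R(e_1,e_2)s=-K\,n\times s$.

Let $\eta^1,\eta^2$ be the coframe dual to $e_1,e_2$, and put
$$\eta^1_2=\langle e_1,\nabla e_2\rangle,\qquad \omega^i=\langle Ae_i,dx\rangle,\qquad \omega^i_j=\langle Ae_i,d(Ae_j)\rangle .$$
The system $\mathcal I$ is generated by
$$\theta_0=\omega^3,\qquad\theta_1=\omega^1-\eta^1,\qquad\theta_2=\omega^2-\eta^2,\qquad\theta_3=\omega^1_2-\eta^1_2 .$$

Choose a smooth function $\tau$, real or imaginary, with $\tau^2=-K$. Then $\tau^3q^2$ is constant, so
$$3q\,d\tau=-2\tau\,dq. \tag{1}$$
Modulo the $\theta_i$, the structure equations give $d\theta_1\equiv d\theta_2\equiv0$ and
$$d\theta_0\equiv-\omega^3_1\wedge\eta^1-\omega^3_2\wedge\eta^2,\qquad d\theta_3\equiv\omega^3_1\wedge\omega^3_2-K\eta^1\wedge\eta^2 .$$
Hence $d\theta_3\pm\tau\,d\theta_0\equiv(\omega^3_1\pm\tau\eta^2)\wedge(\omega^3_2\mp\tau\eta^1)$. The *singular systems* are therefore
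$$V_\pm=\operatorname{span}\{\theta_0,\theta_1,\theta_2,\theta_3,\ \omega^3_1\pm\tau\eta^2,\ \omega^3_2\mp\tau\eta^1\}.$$
Their annihilators $H_\pm$ are the *characteristic distributions*, each of rank two. Replacing $\tau$ by $-\tau$ exchanges them.

Let $V_\pm^\infty$ be the last term of the derived flag of $V_\pm$. It is a Frobenius system, and it is the annihilator of the distribution $H_\pm^\infty$ spanned by sections of $H_\pm$ and their iterated brackets. Following [1, 4], $\mathcal I$ is *Darboux integrable* if
$$V_+^\infty+V_-=V_-^\infty+V_+=T^*N,\qquad V_+^\infty\cap V_-^\infty=0. \tag{2}$$
The definition also requires that $\mathcal I$ be decomposable with Pfaffian singular systems, and that $d\theta_i\in\Lambda^2V_++\Lambda^2V_-$. By the congruences above, these requirements hold for every metric with $K\ne0$.

Since $V_\pm$ have rank six, (2) shows that **(a) implies (b)**.

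## 3. The characteristic connection

Define a connection on $E$ by
$$D_Xs=\nabla_Xs+\tau X\times s .$$
It preserves the inner product and the cross product.

A vector field on $N$ is determined by its projection to $M$ and its action on the $\mathbb V$-valued functions $x$ and $As$, where $s$ runs over the sections of $E$. For sections $w,t$ of $E$, let $(w,t)$ be the vertical vector field that rotates by $w$ and translates by $t$:
$$(w,t)(As)=A(w\times s),\qquad (w,t)\,x=At .$$
For a vector field $X$ on $M$, let $\widetilde X$ be its lift with
$$\widetilde X(As)=A\,D_Xs,\qquad \widetilde X\,x=AX .$$
This is the lift that keeps $A$ parallel for $\nabla$ and keeps $x$ fixed, plus $(\tau X,X)$.

All the $\theta_i$ vanish on $\widetilde X$, while $\omega^3_1(\widetilde X)=-\tau\eta^2(X)$ and $\omega^3_2(\widetilde X)=\tau\eta^1(X)$. Thus
$$H_+=\{\widetilde X\},\qquad H_-=\{\widetilde X-(2\tau X,0)\}.$$

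Applying both sides to $As$ and to $x$ verifies the bracket relations
$$[(w,t),(w',t')]=(w\times w',\ w\times t'-w'\times t), \tag{3}$$
$$[\widetilde X,(w,t)]=(D_Xw,\ D_Xt+X\times w). \tag{4}$$

In the same way, the vertical field $[\widetilde e_1,\widetilde e_2]-\widetilde{[e_1,e_2]}$ has as its rotation part the curvature of $D$, namely
$$-Kn+(e_1\tau)e_2-(e_2\tau)e_1+\tau^2e_1\times e_2=2\tau^2n+J\nabla\tau .$$
Its translation part is $D_{e_1}e_2-D_{e_2}e_1-[e_1,e_2]=2\tau n$. By (1), this gives
$$[\widetilde e_1,\widetilde e_2]-\widetilde{[e_1,e_2]}=-\frac{2\tau}{3q}\,(Z,-3qn),\qquad\text{where } Z=J\nabla q-3\tau q\,n. \tag{5}$$
The vector $Z$ is nowhere tangent to $M$, and for tangent $X$,
$$X\times Z=3\tau q\,JX+(Xq)\,n. \tag{6}$$

Define a self-adjoint endomorphism $S$ of $TM$ by
$$SX=\nabla_X\nabla q-3Kq\,X .$$
Condition (c) says that $S=0$. We have $D_Xn=-\tau JX$, and (1) gives $3X(\tau q)=\tau\,Xq$. Therefore
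$$D_XZ=\big(J\nabla_X\nabla q+\tau(Xq)n\big)-\tau(Xq)n+3\tau^2q\,JX=JSX. \tag{7}$$
Also $D_X(-3qn)=3\tau q\,JX-3(Xq)n$. Substituting this, (6) and (7) into (4) gives
$$[\widetilde X,(Z,-3qn)]=(JSX,\ 2t_X),\qquad\text{where } t_X=3\tau q\,JX-(Xq)\,n. \tag{8}$$

## 4. A lemma on rigid motions

**Lemma.** *Let $\mathfrak h\subset\mathbb C^3\oplus\mathbb C^3$ be a subalgebra for the bracket (3), with $\dim\mathfrak h\le4$. Put*
$$\mathfrak r=\{w:(w,t)\in\mathfrak h\text{ for some }t\},\qquad \mathfrak t=\{t:(0,t)\in\mathfrak h\}.$$

* (i) *If $\dim\mathfrak r=3$, then $\langle w,t\rangle=0$ for all $(w,t)\in\mathfrak h$.*
* (ii) *If $\dim\mathfrak r=2$, then $\mathfrak t\subset\mathfrak r$.*

*Proof.* We have $\dim\mathfrak r+\dim\mathfrak t\le4$ and $\mathfrak r\times\mathfrak t\subset\mathfrak t$. For every $t\ne0$, null or not, $\mathbb C^3\times t$ is the plane $t^\perp$.

(i) Here $\dim\mathfrak t\le1$, so $\mathfrak t$ contains no plane and must be zero. Thus $\mathfrak h$ is the graph of a linear map $B$, and
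$$B(w\times w')=Bw\times w'+w\times Bw'=\big((\operatorname{tr}B)I-B^{T}\big)(w\times w').$$
The first equality is (3), and the second holds for every $3\times3$ matrix. So $B+B^T=(\operatorname{tr}B)I$. Taking traces gives $\operatorname{tr}B=0$. Hence $B$ is skew and $\langle w,Bw\rangle=0$.

(ii) Here $\dim\mathfrak t\le2$. If $t\in\mathfrak t\setminus\mathfrak r$, then $\mathfrak t\supset\mathfrak r\times t=\mathbb C^3\times t=t^\perp$, so $\mathfrak t=t^\perp$. Thus, if $\mathfrak t\not\subset\mathfrak r$, then $\mathfrak t$ is a plane whose nonempty open subset $\mathfrak t\setminus\mathfrak r$ lies in the line $\mathfrak t^\perp$. This is impossible. ∎

## 5. Proof of Theorem 1

### (b) implies (c)

Fix $p\in M$ and a point $z\in N$ above it. Choose the sign of $\tau$ so that $V_+$ contains a Frobenius system of rank two near $z$. Its annihilator $\Delta$ is an involutive distribution of rank six containing $H_+$.

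Let $\mathfrak h\subset E_p\oplus E_p$ consist of the values at $z$ of those fields $(w,t)$ that are sections of $\Delta$ near $z$. By (3), $\mathfrak h$ is a subalgebra. It is vertical and $H_+$ is horizontal, so $\dim\mathfrak h\le4$. By (5) and (8), it contains $(Z,-3qn)$ and all $(JSX,2t_X)$.

Since $\langle Z,-3qn\rangle=9\tau q^2\ne0$, part (i) of the Lemma gives $\dim\mathfrak r\le2$. But $\mathfrak r$ contains the non-tangent vector $Z$ and the tangent subspace $J(\operatorname{im}S)$. Hence
$$\operatorname{rank}S\le1\quad\text{at every point of }M. \tag{9}$$

Suppose that $S\ne0$ at $p$, and let $X$ span its kernel. Since $S$ is self-adjoint, its image is the line $X^\perp=\mathbb C\,JX$ in $T_pM$. So $J(\operatorname{im}S)=\mathbb CX$ and
$$\mathfrak r=\operatorname{span}\{X,Z\}.$$
As $SX=0$, we have $t_X\in\mathfrak t$, so $t_X\in\mathfrak r$ by part (ii). Also $X\times Z\in\mathfrak r$, because $\mathfrak r$ is closed under the cross product. By (6) and (8), these two vectors are $3\tau q\,JX\mp(Xq)n$. Therefore
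$$JX\in\mathfrak r\qquad\text{and}\qquad (Xq)\,n\in\mathfrak r .$$

The only tangent vectors in $\mathfrak r$ are the multiples of $X$. So the first relation gives $X^\perp=\mathbb CX$, that is, $X$ is null. For a Riemannian metric this is already a contradiction, since $S$ is real and $X$ can be taken real.

In general, pair the second relation with $X\times Z$, which is orthogonal to $\mathfrak r$. By (6) we get $(Xq)^2=0$, so $\nabla q\in X^\perp=\mathbb CX$. Thus $\nabla q$ is null and $S\nabla q=0$ throughout the open set $U=\{S\ne0\}$. On $U$ it follows that
$$0=\tfrac12\nabla\langle\nabla q,\nabla q\rangle=\nabla_{\nabla q}\nabla q=3Kq\,\nabla q .$$
So $\nabla q=0$ on $U$, and $S=-3Kq\,I$ has rank two there. By (9), $U$ is empty. This proves (c).

### (c) implies (a)

Let $S=0$. By (7), $DZ=0$. Hence the vector-valued function
$$a=AZ=A(J\nabla q-3\tau q\,n)$$
is a first integral of $H_+$. More precisely,
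$$da\big(\widetilde X+(w,t)\big)=A(w\times Z).$$
So $\ker da$ is an involutive distribution of rank six, spanned by $H_+$, the rotation $(Z,0)$ and all translations $(0,t)$. On $H_-$ the form $da$ takes the values $-2\tau A(X\times Z)$. These are nonzero for $X\ne0$, because $Z$ is not tangent. Thus
$$TN=\ker da\oplus H_- .$$

It remains to check that $H_+^\infty$ is all of $\ker da$. By (5), it suffices to show that it contains all translations. Let $Z'=J\nabla q+3\tau q\,n$ be the vector $Z$ with $-\tau$ in place of $\tau$. Then $t_X=Z'\times X$, so the $t_X$ fill the plane $Z'^\perp$. By (8) and (4), $H_+^\infty$ contains all $(0,t_X)$ and $(0,D_Yt_X)$.

Equation (7) for $-\tau$ says that $D_YZ'=2\tau\,Y\times Z'=-2\tau\,t_Y$. Hence
$$\langle D_Yt_X,Z'\rangle=-\langle t_X,D_YZ'\rangle=2\tau\langle t_X,t_Y\rangle .$$
A nondegenerate 3-space has no totally null plane. So at each point some $D_Yt_X$ lies outside $Z'^\perp$, and we obtain all translations.

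Thus the derived flag of $H_+$ has constant ranks $2,3,5,6$, and $TN=H_+^\infty\oplus H_-$. Dually, $T^*N=V_+^\infty\oplus V_-$. Replacing $\tau$ by $-\tau$ gives $T^*N=V_-^\infty\oplus V_+$. These two decompositions imply (2). ∎

## 6. Proof of Theorem 2

Let $\varepsilon=\operatorname{sgn}K$, so that (c) reads $\operatorname{Hess}q=3\varepsilon q^{-1/3}g$. Assume this, and put $F=\langle\nabla q,\nabla q\rangle$. Then $dF=6\varepsilon q^{-1/3}dq$, so
$$F=9(\varepsilon q^{2/3}+c) \tag{10}$$
for a real constant $c$. If $F$ vanished on an open set, $q$ would be constant there, contradicting $\operatorname{Hess}q\neq0$. So $\{F\ne0\}$ is open and dense. On this set,
$$\operatorname{div}\frac{\nabla q}{F}=\frac{\operatorname{tr}_g\operatorname{Hess}q-F'(q)}{F}=0 .$$
Hence locally $*dq/F=dy$ for a real function $y$, where $*$ is the real Hodge star. The forms $dq$ and $*dq$ are orthogonal, with squared lengths $F$ and $\delta F$. Therefore
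$$g=\frac{dq^2}{F(q)}+\delta F(q)\,dy^2. \tag{11}$$

Conversely, any metric of the form (11) has $\nabla q=F\partial_q$ and
$$\operatorname{Hess}q=\tfrac12\mathcal L_{F\partial_q}\,g=\tfrac12F'g,\qquad K=-\tfrac12F''.$$
With $F$ as in (10), these give $K=\varepsilon q^{-4/3}$ and then (c). If (c) holds on a dense set, it holds everywhere by continuity.

It remains to rewrite the family (10)–(11). With $\rho=q^{1/3}$ and $v=3y$, it is
$$g=\frac{\rho^4\,d\rho^2}{\varepsilon\rho^2+c}+\delta(\varepsilon\rho^2+c)\,dv^2 .$$
For $b>0$, the substitution $(\rho,v,c)\mapsto(b\rho,bv,b^2c)$ multiplies this expression by $b^4$. The substitution $(\varepsilon,c)\mapsto(-\varepsilon,-c)$ changes its sign. So the family consists exactly of the nonzero constant multiples of those members with $c\in\{0,\pm1\}$ and $\varepsilon\rho^2+c>0$. For these, $\varepsilon\rho^2+c$ is one of
$$\rho^2-1,\qquad\rho^2+1,\qquad\rho^2,\qquad1-\rho^2 .$$
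Setting $\rho=\cosh u,\ \sinh u,\ u,\ \cos u$ respectively gives the four rows of the table, with curvature $\varepsilon\rho^{-4}$. ∎

The Killing field found in [4] is $\partial_y$, a constant multiple of $J\nabla q$. It extends as a Killing field across $\{F=0\}$, because (c) gives $\nabla_X(J\nabla q)=3Kq\,JX$ and $J$ is skew.
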